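\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Na\"im kernel along two independent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
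Let $\G$ be a transient graph with Green's function $g$ and root $o$, and let
$\Theta(x,y)=g(x,y)/(g(x,o)g(o,y))$ be its Na\"im kernel. Georgakopoulos asked whether
$\Theta(X_n,Y_m)$ converges almost surely as $n,m\to\infty$ when $X$ and $Y$ are independent
random walks started from $o$. We show that the answer is no. There is a graph of maximal
degree four on which, with probability one, even the diagonal sequence $\Theta(X_n,Y_n)$ has no
limit in $[0,\infty]$.

We also show that on every transient network, $\Theta(X_n,Y_m)$ converges in probability,
uniformly in one of the two indices. The limit is Silverstein's kernel on the Martin boundary.
In particular, for every transient symmetric random walk on a countable group, the Gromov
product of two independent walks in the Green metric converges in probability.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

\subsection{Overview}
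\label{sec-overview}

Let $\G=(V,E,c)$ be a connected graph with countably many vertices, together with conductances
$c:E\to(0,\infty)$. We put $c(x,y)=0$ when $x$ and $y$ are not adjacent, and
$\pi(x):=\sum_y c(x,y)$. Our standing assumptions are that $\pi(x)<\infty$ for each $x$ and that
the random walk with transition probabilities $c(x,y)/\pi(x)$ is transient. Infinite degrees are
allowed unless we say otherwise. The law of the walk started from $x$ is denoted by $\PP_x$.

Fix a root $o\in V$. The \textbf{Green's function} and the \textbf{Na\"im kernel} are the
symmetric functions
\begin{equation}\label{eqn-naim}
g(x,y):=\frac1{\pi(y)}\sum_{n\ge0}\PP_x[X_n=y]
\qquad\text{and}\qquad
\Theta(x,y):=\frac{g(x,y)}{g(x,o)\,g(o,y)} .
\end{equation}

Na\"im~\cite{naim} introduced this kernel in classical potential theory and extended it to pairs
of points of the Martin boundary, where it is attained as a limit in the fine topology.
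Doob~\cite{doob} showed that the extended kernel expresses the Dirichlet energy of a harmonic
function in terms of its boundary values. Silverstein~\cite{silverstein} developed the
corresponding theory for reversible Markov chains. His boundary kernel is a limit of
\emph{averages} of $\Theta$ with respect to last exit distributions; see~\cite{klw} for an
account. More recently, the kernel has been used in the study of the singularity of harmonic
measure~\cite{kt,sakamoto}.

Under hyperbolicity assumptions there is no need to average. For example, on relatively
hyperbolic groups $\Theta$ is continuous at pairs of distinct conical
points~\cite[Section 7.1]{dg}. For general graphs, Georgakopoulos proposed to replace Na\"im's
fine limits by limits along random walks.

\begin{prob}[{\cite[Problem 4.1]{georgakopoulos}}]\label{prob-main}
Let $X$ and $Y$ be independent simple random walks started from $o$ on a transient graph. Does
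$\lim_{n,m\to\infty}\Theta(X_n,Y_m)$ exist almost surely?
\end{prob}

The value $+\infty$ has to be allowed, since this is the limit on $\mathbb Z^3$. Accordingly,
all limits of $\Theta$ in this paper are taken in the compact space $[0,\infty]$. Our results
are as follows.
\begin{itemize}
\item The answer to Problem~\ref{prob-main} is \textbf{negative}. Convergence can fail with
probability one on a graph of maximal degree four, even if we require $n=m$
(Theorem~\ref{thm-example}).
\item On every transient network, $\Theta(X_n,Y_m)$ \textbf{converges in probability} to
Silverstein's kernel. This remains true if one index is replaced by a random time which may
depend on the entire path of the corresponding walk, and a supremum is taken over the other
index (Theorem~\ref{thm-conv}).
\item The formula for the \textbf{effective conductance measure} proposed
in~\cite[Problem 4.2]{georgakopoulos} is correct once the limit is replaced by a lower limit
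(Corollary~\ref{cor-conductance}).
\item For symmetric random walks on groups, \textbf{Gromov products in the Green metric}
converge in probability, with no geometric or moment assumptions (Corollary~\ref{cor-group}).
\end{itemize}

Apart from basic facts about Markov chains and electrical networks, for which we refer
to~\cite{lyons-peres}, the proofs rely only on the properties of the Martin boundary listed in
Section~\ref{sec-boundary} and on the existence of the random interlacement measure.

\subsection{The Na\"im kernel on the boundary}
\label{sec-boundary}

For $x\in V$, let $k_x:=g(\cdot,x)/g(o,x)$ be the Martin kernel with pole $x$. Let $\mathcal H$
be the set of positive harmonic functions $h$ on $V$ with $h(o)=1$, equipped with the topology
of pointwise convergence. We will use the following classical facts; see~\cite{dynkin}
or~\cite[Chapter 7]{woess}.
\begin{enumerate}[(M1)]
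\item For each $x\in V$, it holds $\PP_x$-a.s.\ that $k_{X_n}$ converges pointwise to a function
$h_X\in\mathcal H$.
\item If $\mu_x$ denotes the law of $h_X$ under $\PP_x$, then $\mu_x(dh)=h(x)\,\mu_o(dh)$.
\item For each shift-invariant event on path space, there is a Borel set $A\subset\mathcal H$
such that the event agrees with $\{h_X\in A\}$ up to a $\PP_x$-null set, for every $x\in V$.
\end{enumerate}
For $h\in\mathcal H$, let $\PP^h_x$ be the law of the Doob transform, i.e., the chain which
starts at $x$ and steps from $y$ to $z$ with probability $c(y,z)h(z)/(\pi(y)h(y))$. By (M2) and
the Markov property, the $\PP_o$-conditional law of $X$ given $h_X=h$ is $\PP^h_o$.

\begin{defn}\label{def-boundary}
For a non-empty finite set $F\subset V$, let $Q_F$ be the inverse of the matrix
$(g(x,y))_{x,y\in F}$. For $f,f':V\to\mathbb R$, let
\[
\Theta_F(f,f'):=\sum_{x,y\in F}f(x)\,Q_F(x,y)\,f'(y).
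\]
The \textbf{boundary Na\"im kernel} is
\[
\Theta(h,h'):=\sup_F\Theta_F(h,h')\in(0,\infty],\qquad\forall h,h'\in\mathcal H .
\]
\end{defn}

We check in Section~\ref{sec-trace} that $Q_F$ exists and that $\Theta_F(h,h')$ is
non-decreasing in $F$. By Lemma~\ref{lem-last-exit}, when $o\in F$ the quantity
$\Theta_F(h,h')$ is the average of $h'/g(o,\cdot)$ with respect to the last exit distribution
from $F$ under $\PP_o^h$. Hence Definition~\ref{def-boundary} agrees with Silverstein's
definition, up to a constant factor.

\subsection{Convergence on general networks}
\label{sec-conv0}

From now on, $X$ and $Y$ are independent random walks started from $o$ unless we specify other
laws, and
\[
\Theta_\infty:=\Theta(h_X,h_Y).
\]

\begin{thm}\label{thm-conv}
For every transient network, the following is true.
\begin{enumerate}[(i)]
\item\label{item-prob} \textit{(Convergence in probability).} We have
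$\Theta(X_n,Y_m)\to\Theta_\infty$ in probability as $n,m\to\infty$. More strongly, let
$\{\sigma_j\}_{j\ge1}$ be non-negative integer-valued measurable functions of $(X,h_Y)$ such
that $\sigma_j\to\infty$ a.s., and let $m_j\to\infty$ be deterministic. Then
\begin{equation}\label{eqn-uniform}
\sup_{m\ge m_j}\Theta(X_{\sigma_j},Y_m)\to\Theta_\infty\quad\text{in probability as $j\to\infty$.}
\end{equation}
\item\label{item-liminf} \textit{(Lower limit).} Almost surely,
$\liminf_{n,m\to\infty}\Theta(X_n,Y_m)=\Theta_\infty$.
\item\label{item-iterated} \textit{(Iterated limit).} Almost surely,
$\lim_{n\to\infty}\lim_{m\to\infty}\Theta(X_n,Y_m)=\Theta_\infty$.
\end{enumerate}
\end{thm}

The main content of the theorem is Assertion~\eqref{item-prob}. Note that the $\sigma_j$ need
not be stopping times, either for $X$ or for its time reversal.
Assertion~\eqref{item-iterated}, in which only one variable moves at a time, is the discrete
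counterpart of Na\"im's fine limit theorem. We include it because it follows from
Assertion~\eqref{item-prob} in a few lines.

To prove the theorem, we split $g(x,y)$ according to whether or not the walk from $x$ to $y$
visits a large finite set $K$. The first part of the resulting decomposition of $\Theta$
converges by (M1). For the second part we prove a weak-type inequality
(Proposition~\ref{prop-maximal}). Its proof compares the potential of the law of $X_{\sigma_j}$
with $h_X$, and discards the set where this potential is too large. Truncating a measure
according to the size of its own potential is a standard device in potential theory. Here it
works because the conditioned walk is unlikely to visit the discarded set at all after it
leaves $K$.

\subsection{Failure of almost sure convergence}
\label{sec-example0}

By Theorem~\ref{thm-conv}\eqref{item-liminf}, the limit in Problem~\ref{prob-main} does exist on
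the event $\{\Theta_\infty=\infty\}$. Our second theorem shows that it need not exist on the
complementary event. In particular, one cannot take a supremum over both indices
in~\eqref{eqn-uniform}.

\begin{thm}\label{thm-example}
There is a connected, transient, simple graph with maximal degree four and unit conductances on
which, almost surely,
\[
\liminf_{n\to\infty}\Theta(X_n,Y_n)=\Theta_\infty<\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\Theta(X_n,Y_n)=\infty .
\]
\end{thm}

The graph is a binary tree which is modified at a sparse sequence of levels. At the $k$th such
level, the branches are connected to a common hub by long paths of total conductance $\ep_k$.
The condition $\sum_k\ep_k<\infty$ makes $\Theta_\infty$ finite. At a suitable time $n_k$, the
hub contributes at least a constant times $\ep_kMM'$ to $\Theta(X_{n_k},Y_{n_k})$, where $M$ and
$M'$ are independent and $\PP[M\ge s]$ is of order $1/s$ over a long range of $s$. The tail of
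the product $MM'$ is then of order $(\log s)/s$, and the logarithm is enough to make large
values occur infinitely often.

\begin{remark}\label{remark-saks}
The same logarithm is responsible for the role of $L\log L$ in other two-parameter limit
theorems, such as strong differentiation of integrals~\cite{saks}, convergence of
multiparameter martingales~\cite{cairoli}, and the strong law for arrays~\cite{smythe}. Our
construction realizes this classical mechanism with the Green's function of a bounded degree
graph, and synchronizes the two walks so that it is visible on the diagonal $n=m$.
\end{remark}

\subsection{Applications}
\label{sec-applications0}

\subsubsection{The effective conductance measure}

Suppose that $\G$ is locally finite. Let $\nu$ be the intensity measure of random interlacements
on $\G$~\cite{sznitman,teixeira}. This is the measure on doubly infinite paths which visit each
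vertex finitely often, viewed modulo time shift, with the following property. Let $K\subset V$
be finite, restrict $\nu$ to the paths which visit $K$, and cut each such path at its first
visit to $K$. Then the backward and forward halves are distributed according to
\begin{equation}\label{eqn-interlacement}
\sum_{a\in K}\pi(a)\;\PP_a[\,\cdot\,;\ X_n\notin K\ \forall n\ge1]\otimes\PP_a .
\end{equation}
By (M1), $\nu$-a.e.\ path has a backward limit $h_-\in\mathcal H$ and a forward limit
$h_+\in\mathcal H$. The \textbf{effective conductance measure} of Georgakopoulos and Kaimanovich
is given by
\[
\mathcal C(A\times B):=\nu[h_-\in A,\ h_+\in B];
\]
see~\cite[Section 5]{georgakopoulos} for this description, which we take as the definition.

\begin{cor}\label{cor-conductance}
Assume that $\G$ is locally finite. For all Borel sets $A,B\subset\mathcal H$,
\begin{equation}\label{eqn-conductance}
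\mathcal C(A\times B)
=\EE\left[\Theta_\infty\,;\,h_X\in A,\ h_Y\in B\right]
=\EE\Big[\liminf_{n,m\to\infty}\mu_{X_n}(A)\,\mu_{Y_m}(B)\,\Theta(X_n,Y_m)\Big].
\end{equation}
\end{cor}

The first equality is essentially known (see, e.g.,~\cite{sakamoto} for a version of it), and we
include its short proof for completeness. The equality of the outer terms, with a limit in
place of the lower limit, is~\cite[Problem 4.2]{georgakopoulos}.\footnote{In
\cite{georgakopoulos} the Green's function is not divided by $\pi(y)$, so the kernel there is
$\Theta/\pi(o)$. The formula requires the normalization~\eqref{eqn-naim}.}
Theorem~\ref{thm-example} shows that the lower limit is needed.

\subsubsection{The Green metric on groups}

Let $\Gamma$ be a countable group with identity $o$, and let $p$ be a symmetric probability
measure whose support generates $\Gamma$ and whose random walk is transient. This is the setting
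of Section~\ref{sec-overview} with $c(x,y)=p(x^{-1}y)$. The \textbf{Green metric}~\cite{bb} is
$d(x,y):=-\log(g(x,y)/g(o,o))$, and its Gromov product is
\begin{equation}\label{eqn-gromov}
(x\,|\,y):=\tfrac12\big(d(o,x)+d(o,y)-d(x,y)\big)=\tfrac12\log\big(g(o,o)\,\Theta(x,y)\big).
\end{equation}

\begin{cor}\label{cor-group}
In the above setting, $(X_n\,|\,Y_m)$ converges in probability in $[0,\infty]$ as
$n,m\to\infty$. The limit is either a.s.\ finite or a.s.\ infinite.
\end{cor}

\subsubsection{Open problems}

The graph of Theorem~\ref{thm-example} contains long induced paths and large finite dead ends.
We do not know the answers to the following questions.
\begin{itemize}
\item Does Problem~\ref{prob-main} have a positive answer for Cayley graphs?
\item Does $\Theta(X_n,Y_n)$ converge a.s.\ on every non-amenable graph of bounded degree?
\end{itemize}

\section{Traces on finite sets}
\label{sec-trace}

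This section collects the potential theory which we need. The statements are standard, but the
proofs are short and we give them. In Section~\ref{sec-consistent} we identify $Q_F$ in terms
of the walk watched on $F$, and compare these matrices for different sets $F$. In
Section~\ref{sec-last-exit} we record a domination principle and two last exit formulas.

For $K\subset V$, let $T_K:=\inf\{n\ge0:X_n\in K\}$ and $T_K^+:=\inf\{n\ge1:X_n\in K\}$. Let
\[
g_K(x,y):=\frac1{\pi(y)}\sum_{n\ge0}\PP_x[X_n=y,\ n<T_K].
\]
This function is symmetric, it vanishes if $x$ or $y$ is in $K$, and $g_\emptyset=g$. We write
$\la f,f'\ra:=\sum_xf(x)f'(x)$ and $g_Kf(x):=\la g_K(x,\cdot),f\ra$. For finite $K$, we also
define
\[
H_Kf(x):=\EE_x[f(X_{T_K});\,T_K<\infty]\qquad\text{and}\qquad f^K:=f-H_Kf .
\]
If $h\in\mathcal H$, then $h^K$ vanishes on $K$, is harmonic on $V\setminus K$, and is
non-negative by optional stopping.

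\subsection{Consistency}
\label{sec-consistent}

\begin{lem}\label{lem-trace}
Let $F\subset V$ be finite and non-empty. The matrix $(g(x,y))_{x,y\in F}$ is invertible, and
its inverse is given by
\begin{equation}\label{eqn-trace}
Q_Ff(x)=\pi(x)\Big(f(x)-\EE_x\big[f(X_{T_F^+});\,T_F^+<\infty\big]\Big),\qquad\forall x\in F.
\end{equation}
More generally, for $K\subsetneq F$, the submatrix of $Q_F$ indexed by $F\setminus K$ is the
inverse of $(g_K(x,y))_{x,y\in F\setminus K}$.
\end{lem}
\begin{proof}
The successive visits of $X$ to $F$ form a Markov chain with the substochastic transition matrix
$P_F(x,y):=\PP_x[T_F^+<\infty,\ X_{T_F^+}=y]$. Let $P$ be the submatrix of $P_F$ indexed by
$F\setminus K$. Counting the visits to $y$ before time $T_K$ gives
$g_K(x,y)\pi(y)=\sum_{n\ge0}P^n(x,y)$ for $x,y\in F\setminus K$. The series converges by
transience, so its sum is the inverse of $\operatorname{Id}-P$. Thus the inverse of
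$(g_K(x,y))_{x,y\in F\setminus K}$ is $\operatorname{diag}(\pi)(\operatorname{Id}-P)$. The case
$K=\emptyset$ gives~\eqref{eqn-trace}, and the last assertion follows.
\end{proof}

We extend $Q_Ff$ by zero outside of $F$. By~\eqref{eqn-trace} and optional stopping,
$Q_Fh\ge0$ for each $h\in\mathcal H$.

\begin{lem}\label{lem-consistent}
Let $K\subset F$ be non-empty finite sets and let $f,f':V\to\mathbb R$. Then
\begin{equation}\label{eqn-consistent}
Q_F(H_Kf)=Q_Kf .
\end{equation}
Furthermore, with $e':=(Q_Ff')\one_{F\setminus K}$,
\begin{equation}\label{eqn-increment}
\Theta_F(f,f')-\Theta_K(f,f')=\la f^K,e'\ra
\qquad\text{and}\qquad
g_Ke'=(f')^K\ \text{ on $F$.}
\end{equation}
\end{lem}
\begin{proof}
Let $x\in F$. Since $T_F^+\le T_K^+$, the strong Markov property gives
\[
\EE_x\big[H_Kf(X_{T_F^+});\,T_F^+<\infty\big]=\EE_x\big[f(X_{T_K^+});\,T_K^+<\infty\big].
\]
If $x\notin K$, the right side equals $H_Kf(x)$. If $x\in K$, then $H_Kf(x)=f(x)$. In both cases
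\eqref{eqn-consistent} follows from~\eqref{eqn-trace}.

By~\eqref{eqn-consistent} and the symmetry of $Q_F$, we have
$\Theta_F(H_Kf,f')=\Theta_K(f,f')$. Since $f^K$ vanishes on $K$, we also have
$\Theta_F(f^K,f')=\la f^K,e'\ra$. Adding these gives the first identity
in~\eqref{eqn-increment}. For the second, note that $(f')^K$ vanishes on $K$ and that
$Q_F(f')^K=e'$ on $F\setminus K$ by~\eqref{eqn-consistent}. Now apply the last assertion of
Lemma~\ref{lem-trace}.
\end{proof}

For $f,f'\in\mathcal H$, both $f^K$ and $e'$ are non-negative. Therefore $\Theta_F(h,h')$
increases to $\Theta(h,h')$ as $F$ increases to $V$. The next lemma is the decomposition of
$\Theta(x,y)$ mentioned in Section~\ref{sec-conv0}.

\begin{lem}\label{lem-decomp}
For each non-empty finite set $K$ and all $x,y\in V$,
\begin{equation}\label{eqn-decomp}
\Theta(x,y)=\Theta_K(k_x,k_y)+R_K(x,y),\qquad\text{where}\quad
R_K(x,y):=\frac{g_K(x,y)}{g(o,x)\,g(o,y)}\ge0 .
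\end{equation}
\end{lem}
\begin{proof}
Applying~\eqref{eqn-consistent} with $F=K\cup\{x\}$ and inverting $Q_F$ shows that
$H_Kf(x)=\la g(x,\cdot),Q_Kf\ra$ for every $f$. By the strong Markov property,
$g(x,y)=g_K(x,y)+H_Kf(x)$ for $f=g(\cdot,y)$. We conclude by dividing by $g(o,x)g(o,y)$.
\end{proof}

\subsection{Domination and last exits}
\label{sec-last-exit}

\begin{lem}[Domination principle]\label{lem-domination}
Let $K\subset V$ and let $e\ge0$ be supported on a finite set $S\subset V\setminus K$. Let
$u:V\to[0,\infty]$ be superharmonic on $V\setminus K$. If $g_Ke\le u$ on $S$, then $g_Ke\le u$
on $V$.
\end{lem}
\begin{proof}
By the strong Markov property and optional stopping,
\[
g_Ke(x)=\EE_x[g_Ke(X_{T_S});\,T_S<T_K]\le\EE_x[u(X_{T_S});\,T_S<T_K]\le u(x). \qedhere
\]
\end{proof}

\begin{lem}\label{lem-last-exit}
Let $F$ be a finite set containing $o$.
\begin{enumerate}
\item For $h\in\mathcal H$ and $x\in F$, the $\PP_o^h$-probability that the last visit to $F$
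occurs at $x$ is $g(o,x)\,Q_Fh(x)$.
\item There is a function $\alpha_F\ge0$ such that $g(o,\cdot)=g_F\alpha_F$ on $V\setminus F$.
\end{enumerate}
\end{lem}
\begin{proof}
Under $\PP^h_o$, the expected number of visits to $x$ is $g(o,x)\pi(x)h(x)$. In particular the
Doob transform is transient. By~\eqref{eqn-trace},
\[
\PP_x^h[T_F^+=\infty]=1-\frac{\EE_x[h(X_{T_F^+});\,T_F^+<\infty]}{h(x)}=\frac{Q_Fh(x)}{\pi(x)h(x)} .
\]
The product of these two quantities is the probability in the first assertion. For the second
assertion, decompose a path from $o$ to $x\notin F$ at its last visit to $F$. This gives the
claim with $\alpha_F(z):=\sum_{a\in F}g(o,a)c(a,z)$.
\end{proof}

We will use the first assertion in the following form. If $K\ni o$ and $S\subset V\setminus K$
are finite, then
\begin{equation}\label{eqn-after}
\PP_o^h[\text{$X$ visits $S$ after its last visit to $K$}]
=\big\la g(o,\cdot),\,(Q_{K\cup S}h)\one_S\big\ra .
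\end{equation}
Indeed, the event on the left occurs exactly when the last visit to $K\cup S$ is in $S$.

\section{Convergence in probability}
\label{sec-conv}

We first bound the remainder $R_K$ in~\eqref{eqn-decomp} along two conditioned walks
(Section~\ref{sec-maximal}). We deduce Theorem~\ref{thm-conv} in Section~\ref{sec-conv-proof}
and the two corollaries in Section~\ref{sec-applications}.

\subsection{A weak-type inequality}
\label{sec-maximal}

\begin{prop}\label{prop-maximal}
Let $h,h'\in\mathcal H$ with $\Theta(h,h')<\infty$, let $K\ni o$ be finite, and set
$\delta:=\Theta(h,h')-\Theta_K(h,h')$. Let $X$ and $Y$ be independent with laws $\PP_o^h$ and
$\PP_o^{h'}$, and let $\tau$ and $\tau'$ be the times of their last visits to $K$. For every
non-negative integer-valued measurable function $\sigma$ of $X$ and every $t>0$,
\begin{equation}\label{eqn-maximal}
\PP\Big[\sigma>\tau,\ \sup_{m>\tau'}R_K(X_\sigma,Y_m)>t\Big]\le2\sqrt{\delta/t}.
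\end{equation}
\end{prop}
\begin{proof}
Define
\[
w(x):=\frac{\PP[\sigma>\tau,\ X_\sigma=x]}{g(o,x)}\qquad\text{and}\qquad U:=g_Kw .
\]
Then $w$ vanishes on $K$, we have $\la g(o,\cdot),w\ra\le1$, and $U$ is superharmonic on
$V\setminus K$. Fix $\lambda>0$ and split $V\setminus K$ into the sets
\[
D:=\{x\notin K:U(x)>\lambda h^K(x)\}\qquad\text{and}\qquad D^*:=\{x\notin K:U(x)\le\lambda h^K(x)\}.
\]
All sums below have non-negative terms, so their order can be changed freely.
\medskip

\noindent\textit{Step 1: $X$ is unlikely to visit $D$ after time $\tau$.}
Let $S\subset D$ be finite and let $e:=(Q_{K\cup S}h)\one_S$. By~\eqref{eqn-increment}, we have
$g_Ke=h^K\le U/\lambda$ on $S$. By Lemma~\ref{lem-domination}, $g_Ke\le U/\lambda$ everywhere.
With $\alpha_K$ as in Lemma~\ref{lem-last-exit}, the symmetry of $g_K$ gives
\[
\la g(o,\cdot),e\ra=\la\alpha_K,g_Ke\ra\le\frac1\lambda\la\alpha_K,g_Kw\ra
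=\frac1\lambda\la g(o,\cdot),w\ra\le\frac1\lambda .
\]
By~\eqref{eqn-after}, the left side is the probability that $X$ visits $S$ after time $\tau$.
Letting $S$ increase to $D$, we obtain
\begin{equation}\label{eqn-step1}
\PP[\sigma>\tau,\ X_\sigma\in D]\le1/\lambda .
\end{equation}

\noindent\textit{Step 2: an energy bound on $D^*$.}
Let $S\subset D^*$ be finite and let $e':=(Q_{K\cup S}h')\one_S$. Using both identities
in~\eqref{eqn-increment} and the fact that $g_K(w\one_S)\le U\le\lambda h^K$ on $S$, we get
\[
\la w\one_S,(h')^K\ra=\la w\one_S,g_Ke'\ra=\la g_K(w\one_S),e'\ra
\le\lambda\la h^K,e'\ra=\lambda\big(\Theta_{K\cup S}(h,h')-\Theta_K(h,h')\big).
\]
The right side is at most $\lambda\delta$. Hence
\begin{equation}\label{eqn-step2}
\sum_{x\in D^*}w(x)\,(h')^K(x)\le\lambda\delta .
\end{equation}

\noindent\textit{Step 3: a maximal inequality for $Y$.}
Fix $x\notin K$. Let $S$ be a finite subset of $\{y:R_K(x,y)>t\}$, which is disjoint from $K$,
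and again let $e':=(Q_{K\cup S}h')\one_S$. By~\eqref{eqn-increment} and
Lemma~\ref{lem-domination}, we have $g_Ke'\le(h')^K$ everywhere. For $y\in S$, we have
$g(o,y)\le g_K(x,y)/(t\,g(o,x))$. Therefore
\[
\la g(o,\cdot),e'\ra\le\frac{g_Ke'(x)}{t\,g(o,x)}\le\frac{(h')^K(x)}{t\,g(o,x)} .
\]
By~\eqref{eqn-after}, and taking the supremum over $S$,
\begin{equation}\label{eqn-step3}
\PP\Big[\sup_{m>\tau'}R_K(x,Y_m)>t\Big]\le\frac{(h')^K(x)}{t\,g(o,x)} .
\end{equation}

\noindent\textit{Step 4: conclusion.}
The event $\{\sigma>\tau,\ X_\sigma=x\}$ is independent of $Y$ and has probability $w(x)g(o,x)$.
By~\eqref{eqn-step1} and~\eqref{eqn-step3}, followed by~\eqref{eqn-step2}, the left side
of~\eqref{eqn-maximal} is at most
\[
\frac1\lambda+\frac1t\sum_{x\in D^*}w(x)\,(h')^K(x)\le\frac1\lambda+\frac{\lambda\delta}t .
\]
The infimum of the right side over $\lambda>0$ is $2\sqrt{\delta/t}$.
\end{proof}

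\subsection{Proof of \texorpdfstring{Theorem~\ref{thm-conv}}{Theorem 1.3}}
\label{sec-conv-proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
For finite $K$, the quantity $\Theta_K(f,f')$ is a continuous function of finitely many values
of $f$ and $f'$. So, by (M1), it is a.s.\ the case that
\begin{equation}\label{eqn-finite-part}
\lim_{n,m\to\infty}\Theta_K(k_{X_n},k_{Y_m})=\Theta_K(h_X,h_Y)\le\Theta_\infty
\qquad\text{for every finite $K\ni o$.}
\end{equation}
Since $R_K\ge0$, we can apply~\eqref{eqn-decomp} and let $K$ increase to $V$ to get
\begin{equation}\label{eqn-lower}
\liminf_{n,m\to\infty}\Theta(X_n,Y_m)\ge\Theta_\infty\quad\text{a.s.}
\end{equation}
It remains to prove matching upper bounds on the event $\{\Theta_\infty<\infty\}$.
\medskip

\noindent\textit{Assertion~\eqref{item-prob}: convergence in probability.}
Condition on $(h_X,h_Y)=(h,h')$, where $\Theta(h,h')<\infty$. Then $X$ and $Y$ are independent
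with laws $\PP_o^h$ and $\PP_o^{h'}$, and each $\sigma_j$ is a function of $X$. For almost every
$(h,h')$, it holds with conditional probability one that $\sigma_j\to\infty$ and
that~\eqref{eqn-finite-part} is satisfied.

Fix $t>0$ and a finite set $K\ni o$, and let $\tau,\tau'$ be as in
Proposition~\ref{prop-maximal}. Almost surely, for all large enough $j$,
\[
\sigma_j>\tau,\qquad m_j>\tau',\qquad\text{and}\qquad
\sup_{m\ge m_j}\Theta_K(k_{X_{\sigma_j}},k_{Y_m})\le\Theta(h,h')+t .
\]
By~\eqref{eqn-decomp} and Proposition~\ref{prop-maximal},
\[
\limsup_{j\to\infty}\PP\Big[\sup_{m\ge m_j}\Theta(X_{\sigma_j},Y_m)>\Theta(h,h')+2t\ \Big|\ h_X=h,\ h_Y=h'\Big]
\le2\sqrt{\frac{\Theta(h,h')-\Theta_K(h,h')}t}.
\]
The right side tends to zero as $K$ increases to $V$, so the left side is zero. By bounded
convergence and~\eqref{eqn-lower}, this proves~\eqref{eqn-uniform}. Taking the $\sigma_j$ to be
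deterministic and using~\eqref{eqn-lower} again shows that
$\Theta(X_{n_j},Y_{m_j})\to\Theta_\infty$ in probability whenever $n_j,m_j\to\infty$.
\medskip

\noindent\textit{Assertion~\eqref{item-liminf}: lower limit.}
By Assertion~\eqref{item-prob}, $\Theta(X_n,Y_n)\to\Theta_\infty$ a.s.\ along a deterministic
subsequence. Together with~\eqref{eqn-lower}, this gives
\begin{equation}\label{eqn-diagonal}
\liminf_{n,m\to\infty}\Theta(X_n,Y_m)=\liminf_{n\to\infty}\Theta(X_n,Y_n)=\Theta_\infty\quad\text{a.s.}
\end{equation}

\noindent\textit{Assertion~\eqref{item-iterated}: iterated limit.}
By (M1), a.s.\ the limit $W_n:=\lim_m\Theta(X_n,Y_m)=h_Y(X_n)/g(o,X_n)$ exists for every $n$.
By~\eqref{eqn-lower}, $\liminf_nW_n\ge\Theta_\infty$. Fix $t>0$. Let $\sigma_j$ be the smallest
$n\ge j$ for which $W_n>\Theta_\infty+t$, or $\sigma_j:=j$ if there is no such $n$. This is a
function of $(X,h_Y)$. If $W_n>\Theta_\infty+t$ for infinitely many $n$, then
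$\Theta_\infty<\infty$ and
\[
\sup_{m\ge j}\Theta(X_{\sigma_j},Y_m)\ge W_{\sigma_j}>\Theta_\infty+t,\qquad\forall j\ge1 .
\]
By~\eqref{eqn-uniform}, this has probability zero.
\end{proof}

\subsection{Proofs of the applications}
\label{sec-applications}

\begin{proof}[Proof of Corollary~\ref{cor-conductance}]
Let $f_A(x):=\mu_x(A)$, so that $f_A=\int_Ah\,\mu_o(dh)$ by (M2). Let $K$ be finite and
non-empty. By~\eqref{eqn-trace} and the strong Markov property,
\[
Q_Kf_A(a)=\pi(a)\,\PP_a[T_K^+=\infty,\ h_X\in A],\qquad\forall a\in K .
\]
Hence~\eqref{eqn-interlacement} gives
\[
\nu[\text{the path visits $K$},\ h_-\in A,\ h_+\in B]
=\la Q_Kf_A,f_B\ra=\int_A\int_B\Theta_K(h,h')\,\mu_o(dh')\,\mu_o(dh).
\]
Letting $K$ increase to $V$ and using monotone convergence proves the first equality
in~\eqref{eqn-conductance}.

By L\'evy's zero-one law, a.s.\ $\mu_{X_n}(A)\to\one_A(h_X)$ and $\mu_{Y_m}(B)\to\one_B(h_Y)$.
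If $h_X\in A$ and $h_Y\in B$, then the lower limit in~\eqref{eqn-conductance} equals
$\Theta_\infty$ by Theorem~\ref{thm-conv}\eqref{item-liminf}. Suppose that $h_Y\notin B$. For
each fixed $n$, the sequence $\Theta(X_n,Y_m)$ has a finite limit as $m\to\infty$, so the
product in~\eqref{eqn-conductance} tends to zero as $m\to\infty$. Thus the lower limit is zero.
The case $h_X\notin A$ is symmetric. This proves the second equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-group}]
Convergence follows from~\eqref{eqn-gromov} and Theorem~\ref{thm-conv}. Define $Z_n:=X_n$ and
$Z_{-n}:=Y_n$ for $n\ge0$. Since $p$ is symmetric, the increments
$\{Z_{n-1}^{-1}Z_n\}_{n\in\mathbb Z}$ are i.i.d. Shifting the increments by one step replaces
$h_X$ by $h_X(Z_1\,\cdot)/h_X(Z_1)$, and likewise for $h_Y$. The form $\Theta_F$ is bilinear and
$g$ is invariant under left translations, so the shift replaces $\Theta_\infty$ by
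$\Theta_\infty/(h_X(Z_1)h_Y(Z_1))$. The event $\{\Theta_\infty<\infty\}$ is therefore
shift-invariant, and has probability zero or one by ergodicity.
\end{proof}

\section{A graph on which the limit does not exist}
\label{sec-example}

We now prove Theorem~\ref{thm-example}. The graph is defined in Section~\ref{sec-construction}.
In Section~\ref{sec-green} we find pairs of vertices at which $\Theta$ is large, and in
Section~\ref{sec-traps} we show that $(X_n,Y_n)$ is such a pair for infinitely many $n$.
Finally, Section~\ref{sec-finite} shows that $\Theta_\infty<\infty$. All edges in this section
have unit conductance.

\subsection{Construction of the graph}
\label{sec-construction}

Let $\{I_k\}_{k\ge1}$ be the non-decreasing sequence in which each integer $I\ge4$ appears
$\lfloor2^I/I^2\rfloor$ times. Let
\[
\ep_k:=\big\lceil2^{I_k}I_k^{-1/2}\big\rceil^{-1}\qquad\text{and}\qquad L_k:=4^{I_k+1}.
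\]
Since $\sum_II^{-3/2}<\infty$ and $\sum_II^{-1}=\infty$, we have
\begin{equation}\label{eqn-parameters}
\sum_{k\ge1}\ep_k<\infty,\qquad\lim_{k\to\infty}\ep_k2^{I_k}=\infty,\qquad
\sum_{k\ge1}I_k2^{-I_k}=\infty .
\end{equation}

\begin{defn}\label{def-block}
Write $I=I_k$ and $L=L_k$. A \textbf{$k$-block} is the union of the following paths, which are
disjoint except at the indicated endpoints.
\begin{itemize}
\item The \textbf{entrance path} $a_0,a_1,\dots,a_I$.
\item The \textbf{spine} $s_0,s_1,\dots,s_{4^I}$. For $i=0,\dots,I$, we call $x_i:=s_{4^i}$ the
\textbf{marked vertex of type $i$}.
\item For $i=0,\dots,I$, a path with $2^iL$ edges from $a_i$ to $x_i$, called the $i$th
\textbf{feeder}.
\end{itemize}
\end{defn}

Let $\TT$ be the infinite binary tree with root $o$, which has $2^\ell$ vertices at level
$\ell$. Let $0=\ell_0<\ell_1<\cdots$ and $0=n_0<n_1<\cdots$ be integers, to be chosen below, and
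write $N_k:=2^{\ell_k}$. We obtain $\G$ from $\TT$ by making the following changes for each
$k\ge1$, which we refer to as \textbf{stage $k$}.
\begin{itemize}
\item \textit{Blocks.} For each vertex $b$ of $\TT$ at level $\ell_k$, delete the edge from $b$
to its parent. Add a $k$-block, identify its vertex $s_0$ with $b$, and join its vertex $a_0$ to
the parent of $b$ by an edge.
\item \textit{Hub and cables.} Add a disjoint copy of levels $0,\dots,\ell_k$ of $\TT$, called
the \textbf{hub}, and let $\beta_k$ be its root. For each $b$ at level $\ell_k$, join the copy
of $b$ in the hub to the vertex $x_{I_k}$ in the block of $b$ by a path with $N_k/\ep_k$ edges,
called a \textbf{cable}.
\item \textit{Traps.} For each marked vertex of each $k$-block, add a complete binary tree of
depth $n_k$ and join its root to the marked vertex by an edge. We call this tree a
\textbf{trap}, and we give it the type of the marked vertex.
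\end{itemize}

The graph $\G$ is simple and connected, and its maximal degree is four. Every automorphism of
the rooted tree $\TT$ extends to an automorphism of $\G$ which fixes $o$ and each $\beta_k$. We
call these automorphisms \textbf{symmetries}.

We assign \textbf{height} $\ell$ to the vertices of $\TT$ at level $\ell$, and height $\ell_k$
to all vertices added at stage $k$. Adjacent vertices have heights which differ by at most one.
For $\ell\ge1$, the set $V_{<\ell}$ of vertices of height less than $\ell$ is finite and
connected. It is joined to its complement by exactly $2^\ell$ edges, which the symmetries
permute transitively.

It remains to choose $\ell_k$ and $n_k$. Given the values for smaller indices, first choose
$\ell_k$ so large that
\begin{equation}\label{eqn-levels}
\ell_k>n_{k-1}\qquad\text{and}\qquad N_k\ge(L_k+1)N_{k-1}.
\end{equation}
Let $M_k$ be the set of marked vertices of the $k$-blocks. A walk started in $V_{<\ell_k}$ and
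stopped at time $T_{M_k}$ moves in a finite graph, which does not depend on $n_k$ or on the
later parameters. So, we can choose $n_k>n_{k-1}$ such that
\begin{equation}\label{eqn-times}
\PP_z[T_{M_k}\ge n_k-n_{k-1}]\le2^{-I_k-3},\qquad\forall z\in V_{<\ell_k}.
\end{equation}

In a $k$-block, the $0$th feeder and the edge $\{s_1,s_0\}$ form a path with $L_k+1$ edges from
$a_0$ to $s_0$. Consider the unit flow from $o$ which splits equally at each vertex of $\TT$ and
follows this path through each block. By~\eqref{eqn-levels}, its energy
$\sum_{\ell\ge1}2^{-\ell}+\sum_{k\ge1}(L_k+1)/N_k$ is finite. Hence $\G$ is transient.

\subsection{Green's function estimates}
\label{sec-green}

\begin{lem}\label{lem-green}
For each $k\ge1$ and each marked vertex $x_i$ of type $i$ in a $k$-block,
\[
g(o,x_i)\le\frac{9\cdot2^i}{N_k},\qquad g(\beta_k,x_i)\ge\frac{4^i}{2N_k},\qquad
g(\beta_k,\beta_k)\le\frac3{\ep_k}.
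\]
\end{lem}
\begin{proof}
We drop the subscript $k$ from $I,L,N,\ep,\beta$, and write $u:=g(o,\cdot)$ and
$v:=g(\beta,\cdot)$. Each of $u$ and $v$ is the voltage of a unit current which enters $\G$ at
its pole ($o$ or $\beta$), and is invariant under the symmetries. The net current out of a
finite set is one if the set contains the pole, and zero otherwise. In particular, no current
enters a trap. By symmetry, no current flows along the cables of a hub which does not contain
the pole.
\medskip

\noindent\textit{Step 1: the values at level $\ell_k$.}
Let $f\in\{u,v\}$, and let $f_\ell$ be the common value of $f$ at the vertices of $\TT$ at level
$\ell$. The non-negative supermartingale $f(X_n)$ has expectation tending to zero, so it tends
to zero a.s. Since $X$ visits every level of $\TT$, it follows that $f_\ell\to0$.

For $\ell>\ell_k$, each of the $2^\ell$ edges leaving $V_{<\ell}$ carries current $2^{-\ell}$.
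For $k'>k$, each $k'$-block carries current $1/N_{k'}$ from $a_0$ to $s_0$, and the effective
resistance between these vertices within the block is at most $L_{k'}+1$. Adding the voltage
drops along a ray and using~\eqref{eqn-levels}, we get
\begin{equation}\label{eqn-base}
0\le f_{\ell_k}\le\sum_{\ell>\ell_k}2^{-\ell}+\sum_{k'>k}\frac{L_{k'}+1}{N_{k'}}
\le\frac1N+\sum_{k'>k}\frac1{N_{k'-1}}\le\frac3N .
\end{equation}

\noindent\textit{Step 2: the bound for $u$.}
For the voltage $u$, each $k$-block carries current $1/N$ from $a_0$ to $s_0$. Hence
$u(a_0)-u(s_0)\le(L+1)/N\le2L/N$. By the maximum principle, the values of $u$ in the block lie
between $u(s_0)$ and $u(a_0)$. So, the current along the $j$th feeder has absolute value at most
$2^{1-j}/N$. The current from $s_r$ to $s_{r-1}$ is the sum of the currents arriving along the
feeders with $4^j\ge r$. Summing over $r=1,\dots,4^i$ gives
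\[
u(x_i)-u(s_0)\le\frac2N\sum_{j=0}^I2^{-j}\min\{4^i,4^j\}\le\frac2N\big(2^{i+1}+2^i\big)=\frac{6\cdot2^i}N .
\]
Together with~\eqref{eqn-base}, this is the first bound in the lemma.
\medskip

\noindent\textit{Step 3: the bounds for $v$.}
Since $\beta\notin V_{<\ell_k}$, the edges leaving $V_{<\ell_k}$ carry no current for the
voltage $v$. Each cable of stage $k$ carries current $1/N$. Hence each $k$-block carries current
$1/N$ from $x_I$ to $s_0$, and $v(x_I)-v(s_0)\le4^I/N$. By the maximum principle, the current
along the $j$th feeder has absolute value at most $4^I/(2^jLN)=2^{-j}/(4N)$. These bounds add up
to at most $1/(2N)$. Therefore every edge of the spine carries current at least $1/(2N)$ toward
$s_0$, which gives $v(x_i)\ge4^i/(2N)$.

The voltage drop from $\beta$ to a leaf of the hub is $\sum_{\ell=1}^{\ell_k}2^{-\ell}\le1$, and
the drop along a cable is $1/\ep$. Since $N>L\ge4^I+3$, we conclude from~\eqref{eqn-base} that
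\[
v(\beta)\le1+\frac1\ep+\frac{4^I+3}N\le\frac3\ep . \qedhere
\]
\end{proof}

\begin{lem}\label{lem-large}
If $x$ and $y$ belong to traps of stage $k$ with types $i$ and $j$, then
$\Theta(x,y)\ge10^{-3}\ep_k2^{i+j}$.
\end{lem}
\begin{proof}
By considering only paths which visit $\beta_k$, we get
\[
g(x,y)\ge\PP_x[T_{\{\beta_k\}}<\infty]\,g(\beta_k,y)=\frac{g(\beta_k,x)\,g(\beta_k,y)}{g(\beta_k,\beta_k)} .
\]
By the maximum principle, the functions $g(o,\cdot)$ and $g(\beta_k,\cdot)$ are constant on each
trap, with the same values as at the adjacent marked vertex. Lemma~\ref{lem-green} now gives
\[
\Theta(x,y)\ge\frac{\ep_k}3\cdot\frac{2^i}{18}\cdot\frac{2^j}{18}\ge10^{-3}\ep_k2^{i+j}. \qedhere
\]
\end{proof}

\subsection{Trapping both walks at the same time}
\label{sec-traps}

\begin{lem}\label{lem-trap}
For each $k\ge1$, each $z\in V_{<\ell_k}$, and each $i\in\{0,\dots,I_k\}$,
\[
\PP_z\big[\text{$X_{n_k-n_{k-1}}$ is in a trap of stage $k$ and type $i$}\big]\ge2^{-i-6}.
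\]
\end{lem}
\begin{proof}
Write $I=I_k$ and $L=L_k$, and let $q_i$ be the $\PP_z$-probability that $X_{T_{M_k}}$ has type
$i$. We first show that $q_i\ge2^{-i-2}$.

Let $\phi:=g_{M_k}(z,\cdot)$ and fix a $k$-block. The function $\phi$ vanishes on $M_k$ and is
harmonic on the entrance path and in the interiors of the feeders. So, it decreases linearly
from $\phi(a_i)$ to zero along the $i$th feeder. The probability that the walk first enters
$M_k$ along this feeder is the value of $\phi$ at the last vertex before $x_i$, namely
$\phi(a_i)/(2^iL)$.

By the maximum principle, $\phi(a_i)\le\phi(a_0)$. The current of $\phi$ along an edge of the
entrance path is the sum of the currents along the later feeders, so it is at most
$2\phi(a_0)/L$. Hence $\phi(a_i)\ge(1-2I/L)\phi(a_0)\ge\phi(a_0)/2$. Let $\Sigma$ be the sum of
$\phi(a_0)/L$ over all $k$-blocks. The walk must first enter $M_k$ along a feeder, so
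\[
2^{-i-1}\Sigma\le q_i\le2^{-i}\Sigma .
\]
Since $\sum_iq_i=1$, the upper bound gives $\Sigma\ge1/2$. The lower bound then gives
$q_i\ge2^{-i-2}$.

By~\eqref{eqn-times}, it holds with probability at least $2^{-i-2}-2^{-I-3}\ge2^{-i-3}$ that
$X_{T_{M_k}}$ has type $i$ and $T_{M_k}<n_k-n_{k-1}$. Given this, the next step is to the root
of the adjacent trap with probability $1/4$. During the following $n_k$ steps, and until it
leaves the trap, the depth of the walk in the trap increases with probability $2/3$ and
decreases with probability $1/3$. With probability $1/2$, a walk on $\mathbb Z$ with these steps
never goes below its starting point. The lemma follows by multiplying these three bounds.
\end{proof}

\begin{prop}\label{prop-limsup}
Almost surely, $\limsup_{k\to\infty}\Theta(X_{n_k},Y_{n_k})=\infty$.
\end{prop}
\begin{proof}
Let $\mathcal F_k$ be the $\sigma$-algebra generated by $X$ and $Y$ up to time $n_k$. Let
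$E_k\in\mathcal F_k$ be the event that $X_{n_k}$ and $Y_{n_k}$ lie in traps of stage $k$ whose
types add up to $I_k$. Since $n_{k-1}<\ell_k$, both walks are in $V_{<\ell_k}$ at time
$n_{k-1}$. By the Markov property, independence, and Lemma~\ref{lem-trap},
\[
\PP[E_k\,|\,\mathcal F_{k-1}]\ge\sum_{i=0}^{I_k}2^{-i-6}\,2^{-(I_k-i)-6}=2^{-12}(I_k+1)2^{-I_k}.
\]
By~\eqref{eqn-parameters}, the sum of these bounds over $k$ is infinite. L\'evy's conditional
Borel--Cantelli lemma shows that a.s.\ infinitely many of the events $E_k$ occur. On $E_k$,
Lemma~\ref{lem-large} gives $\Theta(X_{n_k},Y_{n_k})\ge10^{-3}\ep_k2^{I_k}$, which tends to
$\infty$ by~\eqref{eqn-parameters}.
\end{proof}

\subsection{Finiteness of the boundary kernel}
\label{sec-finite}

\begin{prop}\label{prop-finite}
Almost surely, $\Theta_\infty<\infty$.
\end{prop}
\begin{proof}
We will use Corollary~\ref{cor-conductance} to bound the expectation of $\Theta_\infty$ on each
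of countably many events whose union has probability one.
\medskip

\noindent\textit{Step 1: counting crossings of cables.}
A \emph{crossing} of a cable is a piece of a path which starts at the block end of the cable,
steps into the cable, and reaches the hub before returning to the block. By gambler's ruin, each
step from a block into a cable of stage $k$ starts a crossing with probability $\ep_k/N_k$.
There are $N_k$ cables of stage $k$.

Under $\PP_x$, the expected number of steps along an oriented edge $(a,a')$ is
$g(x,a)\le g(x,x)$. So, the expected total number of crossings is at most
$g(x,x)\sum_k\ep_k<\infty$.

For the measure $\nu$, apply~\eqref{eqn-interlacement} with $K=\{a\}$. The paths which visit $a$
have total mass $\pi(a)\PP_a[T_{\{a\}}^+=\infty]=1/g(a,a)$, and after their first visit to $a$
they evolve as a random walk started from $a$. Therefore the $\nu$-integral of the number of
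steps along $(a,a')$ is equal to one. By the Markov property of the forward half, it follows
that
\begin{equation}\label{eqn-nu-bounds}
\nu[\text{the path steps along $(a,a')$}]\le1\qquad\text{and}\qquad
\nu[\text{the path crosses a cable}]\le\sum_{k\ge1}\ep_k .
\end{equation}

\noindent\textit{Step 2: convergence to an end of $\TT$.}
Let $\G^\circ$ be the subgraph of $\G$ induced by the vertices of $\TT$, the blocks, and the
traps. We project $\G^\circ$ onto $\TT$ by sending each block and its traps to the vertex $s_0$
of the block, and fixing the vertices of $\TT$. The projection has finite fibers, and it sends
adjacent vertices to equal or adjacent vertices. Each edge of $\TT$ is the image of exactly one
edge of $\G^\circ$.

The components of $\G\setminus\G^\circ$ are finite, and an excursion away from $\G^\circ$ which
crosses no cable ends at the vertex where it started. By Step 1 and transience, it holds
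$\PP_x$-a.s.\ that the projections of the successive visits of $X$ to $\G^\circ$ converge to an
end $\zeta(X)$ of $\TT$. Under $\PP_o$, the law of $\zeta(X)$ is invariant under the symmetries,
so it has no atoms. Hence a.s.\ $\zeta(X)\ne\zeta(Y)$.
\medskip

\noindent\textit{Step 3: conclusion.}
For a vertex $b\ne o$ of $\TT$, let $\partial_b$ be the set of ends whose ray from $o$ passes
through $b$. The event $\{\zeta(X)\in\partial_b\}$ is shift-invariant. By (M3), it agrees
$\PP_x$-a.s., for every $x$, with $\{h_X\in A_b\}$ for some Borel set $A_b\subset\mathcal H$.
By~\eqref{eqn-interlacement}, the same identification applies to the two halves of
$\nu$-a.e.\ path.

Consider a doubly infinite path whose backward end is in $\partial_b$ and whose forward end is
not. If it crosses no cable, then the projections of its visits to $\G^\circ$ form a lazy
nearest-neighbor path in $\TT$, which must step from $b$ to its parent. The original path then
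steps along the unique oriented edge of $\G^\circ$ with this image.
By~\eqref{eqn-nu-bounds} and Corollary~\ref{cor-conductance},
\[
\EE\big[\Theta_\infty\,;\ \zeta(X)\in\partial_b,\ \zeta(Y)\notin\partial_b\big]
=\mathcal C\big(A_b\times(\mathcal H\setminus A_b)\big)\le1+\sum_{k\ge1}\ep_k<\infty .
\]
Since $\zeta(X)\ne\zeta(Y)$ a.s., the event on the left side a.s.\ occurs for at least one of
the countably many vertices $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
The graph of Section~\ref{sec-construction} is connected, transient, and simple, and has maximal
degree four. The statement about the lower limit follows from~\eqref{eqn-diagonal} and
Proposition~\ref{prop-finite}. The statement about the upper limit follows from
Proposition~\ref{prop-limsup}.
\end{proof}

\end{document}
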